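# Simplicity and amenability for tight groupoids of left cancellative small categories with a degree map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finitely aligned left cancellative small categories with a degree map. We give a necessary and sufficient condition for the tight groupoid to be amenable, with no pseudo freeness and no lattice or chain condition on the degrees. When the groupoid is amenable and the orbits of edges are bounded, we prove that the $C^*$-algebra is simple exactly when the complex Steinberg algebra is, with no Hausdorff assumption. We also construct a self-similar graph whose Steinberg algebra is simple over every field, although its reduced $C^*$-algebra is not simple.

## Introduction

Spielberg [S] associated an ample groupoid with every left cancellative small category. Bédos, Kaliszewski, Quigg and Spielberg [BKQS] brought self-similar actions into this theory through Zappa–Szép products $\Lambda\rtimes^\varphi G$. For a finitely aligned category $\mathcal C$, Ortega and Pardo [OP1] identified the boundary groupoid with a tight groupoid $\mathcal G$ and drew two conclusions. The first is a simplicity criterion common to $C^*(\mathcal C)$ and the Steinberg algebras $K\mathcal C$ [OP1, Theorems 6.7 and 7.9]. In its later form [P] it assumes that $\mathcal G$ is Hausdorff and amenable. The second [OP1, Theorem 8.16] concerns a graph $\Lambda$ graded by a submonoid $\Gamma$ of a group $Q$. It gives amenability for $\Lambda\rtimes^\varphi G$ when $G$ and $Q$ are amenable, the action is pseudo free, $\Gamma$ is a join-semilattice, and $\Lambda$ has a maximality property $(\bigstar)$.

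The amenability theorem was extended to groupoid actions in [OP2], still under pseudo freeness and $(\bigstar)$. For ordinary graphs, Miller and Steinberg [MS] and Kwaśniewski and Mundey [KM] removed pseudo freeness. For pseudo free actions on graphs and row-finite $k$-graphs, Christensen and Neshveyev [CN] proved that amenability is equivalent to amenability of the vertex stabilizers. They expect the same for all finitely aligned $k$-graphs.

Without the Hausdorff property, simplicity of $K\mathcal C$ is understood [CEPSS, SS]. The remaining question is whether simplicity of the complex algebra forces simplicity of the reduced $C^*$-algebra. This is known for contracting self-similar groups [GNSV] and under restrictions on the isotropy [BGHL, H1]. Hume [H1] reduced the general question to one about quasi-regular representations.

In this paper we improve both theorems of [OP1]. We show that $\mathcal G$ is amenable if and only if its degree cocycle and the germ groupoids of its vertex groups are amenable (Theorem 4.3). The condition on the cocycle is automatic when the semigroup $C^*$-algebra $C^*_\lambda(\Gamma)$ is nuclear, and this hypothesis is optimal for weak quasi-lattice orders (Proposition 4.8). For pseudo free actions we confirm the expectation of [CN], and show that equality of the full and reduced algebras already forces amenability (Theorem 4.6).

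For amenable $\mathcal G$ with bounded orbits of edges, we prove that $C^*(\mathcal C)$ is simple if and only if $\mathbb C\mathcal C$ is (Theorem 2.10). This covers every self-similar group on a finite alphabet whose groupoid is amenable. The general question has a negative answer (Theorem 3.3). We do not know whether bounded orbits can be dropped when $\mathcal G$ is amenable.

The paper is organized as follows. Section 1 fixes the categories, the groupoids and the notion of amenability. Section 2 deals with simplicity. Section 3 constructs two Zappa–Szép products with free isotropy groups. Section 4 is devoted to amenability.

## 1. Basic facts

All categories and groups are countable. Numbers in [OP1] refer to its first arXiv version.

### 1.1. Small categories

Let $\Gamma$ be a submonoid of a group $Q$ with $\Gamma\cap\Gamma^{-1}=\{1\}$, ordered by $p\le q$ if $q\in p\Gamma$. In a left cancellative small category (LCSC) $\mathcal C$, we write $\alpha\le\beta$, and call $\alpha$ an *initial segment* of $\beta$, if $\beta\in\alpha\mathcal C$. The category is *finitely aligned* if each $\alpha\mathcal C\cap\beta\mathcal C$ is a finite union of principal right ideals.

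**Definition 1.1.** A *$\Gamma$-category* is a finitely aligned LCSC $\mathcal C$ with a functor $d:\mathcal C\to\Gamma$ having the weak factorization property of [OP2]: if $p\le d(\alpha)$, then $\alpha$ has an initial segment of degree $p$, unique up to right multiplication by an invertible element. It is a *$\Gamma$-graph* if its only invertible elements are the vertices.

The elements of degree $1$ are exactly the invertible ones. We write $G_v$ for the group of invertible elements with range and source $v$. We call $\mathcal C$ *pseudo free* if $g\alpha=\alpha$ with $g\in G_v$ implies $g=v$.

**Example 1.2.** Let $\Lambda$ be a $\Gamma$-graph and $(\Lambda,G,\varphi)$ a category system [OP1, Section 7] with $d(g\cdot\alpha)=d(\alpha)$. The product in $\mathcal C=\Lambda\rtimes^\varphi G$ is
$$(\alpha,g)(\beta,h)=(\alpha(g\cdot\beta),\varphi(g,\beta)h).$$
This is a finitely aligned LCSC [BKQS], and $d(\alpha,g)=d(\alpha)$ makes it a $\Gamma$-category. Here $G_v$ is the stabilizer of $v$ in $G$, and pseudo freeness has its usual meaning.

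From now on $\mathcal C$ is a $\Gamma$-category.

### 1.2. The tight groupoid

We use the model of [OP1, Sections 3–5]. A *filter* is a nonempty hereditary directed subset of $\mathcal C$. Filters carry the topology of $\{0,1\}^{\mathcal C}$, and $Y$ denotes the closure of the maximal filters in the space of filters. The sets $Z(\alpha)=\{x\in Y:\alpha\in x\}$ are nonempty, compact and open. The map $x\mapsto\alpha x=\{\beta:\beta\le\alpha\mu\text{ for some }\mu\in x\}$ is a homeomorphism $Z(s(\alpha))\to Z(\alpha)$.

The tight groupoid $\mathcal G$ has unit space $Y$. Its arrows are the classes $[\alpha,\beta,x]$, from $\beta x$ to $\alpha x$, where $s(\alpha)=s(\beta)\in x$. They satisfy
$$[\alpha,\beta,\mu x]=[\alpha\mu,\beta\mu,x],\qquad[\alpha,\beta,x][\beta,\delta,x]=[\alpha,\delta,x].$$
The arrow $[\alpha,\beta,x]$ is a unit if and only if $\alpha\mu=\beta\mu$ for some $\mu\in x$. The groupoid is ample and second countable, but need not be Hausdorff. We have $C^*(\mathcal C)=C^*(\mathcal G)$, and $K\mathcal C$ is the Steinberg algebra of $\mathcal G$ over the field $K$.

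The *degree cocycle* is $\bar d[\alpha,\beta,x]=d(\alpha)d(\beta)^{-1}$. The *germ groupoid* of $G_v$ is the open subgroupoid
$$\mathcal H_v=\{[g,v,x]:g\in G_v,\ x\in Z(v)\}.$$
It is a quotient of $G_v\ltimes Z(v)$, and equals it when $\mathcal C$ is pseudo free. Put $D(x)=\{d(\alpha):\alpha\in x\}$.

**Lemma 1.3.**

1. If $\alpha,\beta\in x$ and $d(\alpha)\le d(\beta)$, then $\alpha\le\beta$. If the degrees are equal, then $\alpha\mathcal C=\beta\mathcal C$.
2. $D(x)$ is hereditary and directed, and $D(\alpha x)$ is the hereditary closure of $d(\alpha)D(x)$.
3. Let $\gamma=[\alpha,\beta,x]\in\ker\bar d$ and $d(\beta)\le p\in D(\beta x)$. Then $\gamma=[\alpha',\beta',x']$ with $d(\alpha')=d(\beta')=p$. If some $\delta$ of degree $p$ lies in both $s(\gamma)$ and $r(\gamma)$, then $\gamma=[\delta g,\delta,x'']$ with $g\in G_{s(\delta)}$.

*Proof.* For (1), compare $\alpha$ with the initial segment of $\beta$ of degree $d(\alpha)$, inside a common extension of $\alpha$ and $\beta$. Part (2) follows from factorization. For (3), part (1) shows that an element of $\beta x$ of degree $p$ has the form $\beta\mu$ with $\mu\in x$. Write $x=\mu x'$ and take $\alpha'=\alpha\mu$, $\beta'=\beta\mu$. Given $\delta$, we have $\alpha'=\delta u$ and $\beta'=\delta w$ with $u,w$ invertible. Take $g=uw^{-1}$ and $x''=wx'$. ∎

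### 1.3. Amenable groupoids

A *Borel groupoid* will mean a standard Borel groupoid covered by countably many Borel bisections.

**Definition 1.4.** A *system* on a Borel groupoid $\mathcal K$ is a Borel function $m:\mathcal K\to[0,1]$ whose restriction $m^x$ to each $r^{-1}(x)$ is a probability vector. Put $\Delta_m(\gamma)=\|\gamma m^{s(\gamma)}-m^{r(\gamma)}\|_1$. We call $\mathcal K$ *amenable* if $\inf_m\int\Delta_m\,d\nu=0$ for every finite Borel measure $\nu$ on $\mathcal K$.

A Borel homomorphism $c:\mathcal K\to Q$ is *amenable* if, for every such $\nu$,
$$\inf_n\int\|c(\gamma)n_{s(\gamma)}-n_{r(\gamma)}\|_1\,d\nu(\gamma)=0,$$
where $n$ ranges over the Borel maps from the unit space to $\operatorname{Prob}(Q)$.

If $Q$ is amenable, then so is every $c$: take $n$ constant. The next two lemmas are versions of known results [AR, R, RW]. We include proofs because our groupoids need not be Hausdorff.

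**Lemma 1.5.** A second countable ample groupoid is amenable if and only if it is topologically amenable.

*Proof.* Topological amenability asks for nonnegative functions $m_k$ in the convolution algebra such that $\|m_k^x\|_1\le1$, and such that $\|m_k^x\|_1\to1$ and $\Delta_{m_k}\to0$ uniformly on compact sets. Given these, put the missing mass at the units and use dominated convergence.

Conversely, let $\mathcal M$ be the convex set of systems $m^x=\sum_ic_i\delta_{\sigma_i(x)}$, where the sum is finite, the $c_i\ge0$ are constants and the $\sigma_i$ are continuous sections of $r$. Any system is approximated in measure by averages of Borel sections. By regularity, a Borel section agrees with a continuous one off a set of small measure. So the infimum in Definition 1.4 may be taken over $\mathcal M$.

Equality of two continuous sections of $r$ is an open condition. Hence $\Delta_m$ is upper semicontinuous for $m\in\mathcal M$. It is also convex in $m$. Let $C$ be the topological disjoint union of finitely many compact open bisections. The minimax theorem [F] gives
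$$\inf_{m\in\mathcal M}\max_C\Delta_m=\max_{\nu\in\operatorname{Prob}(C)}\inf_{m\in\mathcal M}\int\Delta_m\,d\nu=0.$$
Restricting these systems to large compact open sets of units gives the $m_k$. ∎

Thus, if $\mathcal G$ is amenable, then $C^*(\mathcal G)=C^*_r(\mathcal G)$ and this algebra is nuclear [BGHL, Corollary 6.10].

**Lemma 1.6.** Let $\mathcal K$ be a Borel groupoid.

1. If $\mathcal K$ is amenable, so is every Borel subgroupoid.
2. If $\mathcal K$ is the union of an increasing sequence of amenable Borel subgroupoids containing all units, then it is amenable.
3. If the unit space is covered by Borel sets $Y_1,Y_2,\dots$ with amenable reductions, then $\mathcal K$ is amenable.
4. Given a Borel homomorphism $c:\mathcal K\to Q$, the groupoid $\mathcal K$ is amenable if and only if $\ker c$ and $c$ are.

*Proof.* (1) Let $\mathcal L$ be the subgroupoid, and fix a sequence of Borel bisections covering $\mathcal K$. Let $t(\gamma)$ be the element of $\mathcal L\gamma$ in the first bisection meeting $\mathcal L\gamma$. The map $\gamma\mapsto\gamma t(\gamma)^{-1}$ takes values in $\mathcal L$ and commutes with left multiplication by $\mathcal L$. Pushing a system forward along it does not increase $\Delta$.

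(2) This follows from $\Delta_m\le2$.

(3) Let $k(x)$ be the least $k$ such that $Y_k$ meets the orbit of $x$. Choose, in a Borel way, an arrow $t(x)$ from $Y_{k(x)}$ to $x$. Given systems $m_k$ on the reductions, put $m^x=t(x)m_{k(x)}^{s(t(x))}$. Then
$$\Delta_m(\gamma)=\Delta_{m_k}\big(t(r(\gamma))^{-1}\gamma\,t(s(\gamma))\big),\qquad k=k(s(\gamma)).$$
Choose $m_k$ with integral less than $2^{-k}\varepsilon$ for the corresponding image of $\nu$.

(4) For necessity use (1) and $n_x=c_*m^x$. For sufficiency, consider the skew product with arrows $(\gamma,q)$ from $(s(\gamma),q)$ to $(r(\gamma),c(\gamma)q)$. Its reduction to each level $q$ is $\ker c$, so it is amenable by (3). Given $n$ and a system $M$ on the skew product, regard $M^{(x,q)}$ as a probability vector on $r^{-1}(x)$, and put $m^x=\sum_qn_x(q)M^{(x,q)}$. Then
$$\Delta_m(\gamma)\le\|c(\gamma)n_{s(\gamma)}-n_{r(\gamma)}\|_1+\sum_qn_{s(\gamma)}(q)\Delta_M(\gamma,q).$$
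Choose first $n$ and then $M$ to make both integrals small. ∎

## 2. Simplicity

### 2.1. The orbit representation

Let $Y_0$ be the set of units with trivial isotropy. A compact open bisection $B$ acts on units by $y\mapsto B\cdot y$. This gives a representation $\pi$ of $K\mathcal C$ on $KY_0$, and of $C^*(\mathcal G)$ and $C^*_r(\mathcal G)$ on $\ell^2(Y_0)$. The next lemma is standard; compare [CEPSS, SS].

**Lemma 2.1.** If $K\mathcal C$ or $C^*(\mathcal C)$ is simple, then $\mathcal G$ is minimal and $Y_0\ne\emptyset$. Under these two conditions, each of $K\mathcal C$, $C^*(\mathcal G)$ and $C_r^*(\mathcal G)$ is simple if and only if $\pi$ is faithful on it.

*Proof.* A simple algebra acts faithfully on every orbit, so every orbit is dense. If $Y_0=\emptyset$, Baire's theorem gives a nonempty compact open bisection $B$ consisting of isotropy arrows that are not units. Then $1_B-1_{s(B)}\ne0$ acts as zero on every orbit, a contradiction.

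Now assume the two conditions. For $y\in Y_0$ and $f\in K\mathcal C$, we have $1_Uf1_U=f(y)1_U$ for all small compact open $U\ni y$; it suffices to check this for $f=1_B$. An ideal on which $\pi$ is nonzero contains an element $a$ whose diagonal coefficient at some $y\in Y_0$ is $1$. For small $U$ we get $1_Ua1_U=1_U$ in the algebraic case, and $\|1_Ua1_U-1_U\|<1$ in the $C^*$-case. So the ideal contains $1_U$, and by minimality it is the whole algebra. ∎

Assume for the rest of this subsection that $\mathcal G$ is minimal and $Y_0\neq\emptyset$. Fix $x\in Y$ and put $H_x=\mathcal G_x^x\cap\ker\bar d$. For each $h\in\mathcal G_x^x$ choose a compact open bisection $B_h\ni h$.

Any sequence in $Y_0$ converging to $x$ has a subsequence $(y_n)$ along which each statement "$y_n\in B_h$" is eventually true or eventually false. Let $X$ be the set of $h$ for which it is eventually true. It is a subgroup of $H_x$, independent of the choice of the $B_h$, and we call it the *limit* of $(y_n)$. Let $\mathcal X_x$ be the set of all limits. It is nonempty, and it is invariant under conjugation because $(B_h\cdot y_n)$ has limit $hXh^{-1}$.

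The following lemma is a special case of Hume's analysis [H1].

**Lemma 2.2.**

1. $K\mathcal C$ is simple if and only if, for every $x$, the algebra $KH_x$ acts faithfully on $\bigoplus_{X\in\mathcal X_x}K[H_x/X]$.
2. If, for every $x$, the regular representation of $H_x$ is weakly contained in $\bigoplus_{X\in\mathcal X_x}\ell^2(H_x/X)$, then $C_r^*(\mathcal G)$ is simple.

*Proof.* Let $(y_n)$ have limit $X$, let $h,k\in H_x$ and let $f\in K\mathcal C$. The matrix coefficient of $\pi(f)$ from $B_h\cdot y_n$ to $B_k\cdot y_n$ eventually equals
$$\sum_{g\in kXh^{-1}}f(g).\tag{2.1}$$
Indeed, for $f=1_B$ this coefficient is $1$ precisely when $y_n\in B_k^{-1}BB_h$. The sum (2.1) is also the coefficient of $f|_{H_x}$ from $hX$ to $kX$.

(1) Suppose the actions are faithful and $f\ne0$. After multiplying $f$ by a bisection, we may assume $f(x)\neq0$ for some unit $x$. Then some sum (2.1) is nonzero, so $\pi(f)\ne0$.

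Conversely, suppose $0\ne a\in KH_x$ acts as zero, and put $f=\sum_ha(h)1_{B_h}$. If $\pi(f)\delta_{y_n}\ne0$ for a sequence $y_n\to x$ in $Y_0$, we can pass to a subsequence with a limit and contradict (2.1). So $\pi(f1_U)=0$ for some compact open $U\ni x$, although $f1_U\neq0$.

(2) By (2.1), each vector state of $\ell^2(H_x/X)$, evaluated at $f|_{H_x}$, is a limit of vector states of $\pi$ evaluated at $f$. Weak containment gives $|f(x)|\le\|\pi(f)\|$. The states $a\mapsto a(x)$ form a faithful family on $C_r^*(\mathcal G)$, so $\pi$ is faithful. ∎

### 2.2. Quasi-regular representations

**Definition 2.3.** A subgroup $X$ of a group $H$ is *$N$-arboreal* if, for every finitely generated subgroup $L\le H$ not contained in $X$, the group $X\cap L$ lies in a proper subgroup of $L$ of index at most $N$.

Let $H$ be amenable. Write $W^*(H)$ for its von Neumann algebra and $\tau$ for the canonical trace. For a left ideal $A\subseteq\mathbb CH$, let $P_A\in W^*(H)$ be the projection onto the common kernel in $\ell^2(H)$ of the elements of $A$. For a set $\mathcal Y$ of subgroups, put $P(\mathcal Y)=P_{A(\mathcal Y)}$, where
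$$A(\mathcal Y)=\{a\in\mathbb CH:a\delta_X=0\text{ in }\mathbb C[H/X]\text{ for all }X\in\mathcal Y\}.$$

**Lemma 2.4.**

1. $P(h\mathcal Yh^{-1})=hP(\mathcal Y)h^{-1}$.
2. If $h$ lies in every member of $\mathcal Y$, then $hP(\mathcal Y)=P(\mathcal Y)$.
3. If all members of $\mathcal Y$ lie in $M\le H$, then $P(\mathcal Y)\in W^*(M)$.
4. $P(\mathcal Y)\le P(\{X\cap R:X\in\mathcal Y\})$ for every $R\le H$.
5. $P(\mathcal Y\cup\mathcal Y')=P(\mathcal Y)\vee P(\mathcal Y')$.

*Proof.* Parts (1)–(4) follow, respectively, from $A(h\mathcal Yh^{-1})=A(\mathcal Y)h^{-1}$, from $1-h\in A(\mathcal Y)$, from $A(\mathcal Y)=\mathbb CH\,(A(\mathcal Y)\cap\mathbb CM)$, and from the quotient maps $H/(X\cap R)\to H/X$.

For (5) we use Elek's formula [E]. For a two-sided Følner sequence $(F_n)$,
$$1-\tau(P_A)=\lim_n\dim(A\cap\mathbb CF_n)/|F_n|.$$
We recall the reason. The projection onto the closure of $A$ in $\ell^2(H)$ has all diagonal entries equal to $1-\tau(P_A)$, which bounds the quotients from above. For the lower bound take $b=\sum_i a_i^*a_i$ with $a_i\in A$. The compressions to $\mathbb CF_n$ of right multiplication by $b$ have spectral distributions converging to that of $b$. So their ranks are at least $(\tau(\operatorname{supp}b)-o(1))|F_n|$. All but $o(|F_n|)$ of their columns lie in $A\cap\mathbb CF_n$, and $\tau(\operatorname{supp}b)$ can be made arbitrarily close to $1-\tau(P_A)$.

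Since $P_{A+A'}=P_A\wedge P_{A'}$, the formula and linear algebra give
$$\tau(P_{A\cap A'})\le\tau(P_A)+\tau(P_{A'})-\tau(P_A\wedge P_{A'})=\tau(P_A\vee P_{A'}).$$
As $P_{A\cap A'}\ge P_A\vee P_{A'}$, these projections are equal. ∎

The next lemma is the main step.

**Lemma 2.5.** Let $M\le H$, and let $\mathcal Y$ be a set of $N$-arboreal subgroups of $M$, invariant under conjugation by $M$. Let $\mathcal L$ be a finite set of finitely generated subgroups of $M$ such that each member of $\mathcal Y$ contains a member of $\mathcal L$. Then
$$P(\mathcal Y)=\sum_{L\in\mathcal L}E_L,$$
where $0\le E_L\in W^*(M)$ and $hE_L=E_L$ for all $h\in L$.

*Proof.* We use induction on $|\mathcal L|$. If $\mathcal L$ is empty, so is $\mathcal Y$, and $P(\mathcal Y)=0$. Otherwise let $R$ be the group generated by the members of $\mathcal L$. Being finitely generated, it has only finitely many proper subgroups $R_1,\dots,R_k$ of index at most $N$. Put
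$$\mathcal Y'=\{X\cap R:X\in\mathcal Y\},\qquad\mathcal Y_0=\mathcal Y'\cap\{R\},\qquad\mathcal Y_j=\{X\in\mathcal Y':X\le R_j\}.$$
By arboreality, $\mathcal Y'=\bigcup_{j=0}^k\mathcal Y_j$.

For $j\ge1$, the set $\mathcal Y_j$ is $R_j$-invariant and consists of $N$-arboreal subgroups of $R_j$. Each of them contains a member of $\{L\in\mathcal L:L\le R_j\}$, which is a proper subset of $\mathcal L$. By induction, $P(\mathcal Y_j)=\sum_LE_{L,j}$ with $E_{L,j}\in W^*(R)$ positive and fixed by $L$. The same holds for $j=0$ with a single term, by Lemma 2.4(2).

Conjugation by $R$ permutes the $\mathcal Y_j$. So $T=\sum_{j=0}^kP(\mathcal Y_j)$ is central in $W^*(R)$, and its support is $P(\mathcal Y')$ by Lemma 2.4(5). Let $T^{-1}$ be its possibly unbounded inverse on that support. Since $0\le\sum_jE_{L,j}\le T$, the operators $E'_L=T^{-1}\sum_jE_{L,j}$ are bounded and positive. Each is fixed by $L$, and their sum is $P(\mathcal Y')$.

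Finally, $P(\mathcal Y)$ is central in $W^*(M)$ and $P(\mathcal Y)\le P(\mathcal Y')$. Take $E_L=P(\mathcal Y)E'_L$. ∎

**Proposition 2.6.** Let $H$ be amenable, and let $\mathcal X$ be a conjugation invariant set of $N$-arboreal subgroups. If $\mathbb CH$ acts faithfully on $\bigoplus_{X\in\mathcal X}\mathbb C[H/X]$, then the regular representation is weakly contained in $\bigoplus_{X\in\mathcal X}\ell^2(H/X)$.

*Proof.* Faithfulness and invariance give $A(\mathcal X)=0$, so $P(\mathcal X)=1$. Fix a finite set $F\subseteq H$, and apply Lemma 2.5 to $\mathcal L=\{\langle X\cap F^{-1}F\rangle:X\in\mathcal X\}$. For each $L\in\mathcal L$ choose $X_L\in\mathcal X$ giving rise to it.

The matrices $(\tau(f'E_Lf^{-1}))_{f,f'\in F}$ are positive semidefinite and add up to the identity. Their entries depend only on the cosets $fX_L$ and $f'X_L$. Diagonalizing them gives finitely many $X_i\in\mathcal X$ and functions $\eta_i$ on $F$, with $\eta_i$ constant on each $c\cap F$ for $c\in H/X_i$, such that
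$$\sum_i\eta_i(f)\overline{\eta_i(f')}=\delta_{f,f'}.\tag{2.2}$$
Write $\eta_i(c)$ for the constant value, and put $\eta_i(c)=0$ if $c\cap F=\emptyset$. Define $\xi_i\in\ell^2(H/X_i)$ by $\xi_i(c)=|c\cap F|^{1/2}\eta_i(c)$. Then $\sum_i\|\xi_i\|^2=|F|$.

Fix $g\ne1$. For a coset $c$ put $u=|c\cap F|$, $v=|c\cap g^{-1}F|$ and $w=|c\cap F\cap g^{-1}F|$. Then
$$\sum_i\langle g\xi_i,\xi_i\rangle=\sum_{i,c}\sqrt{uv}\;\eta_i(c)\overline{\eta_i(gc)}.$$
With $w$ in place of $\sqrt{uv}$, this sum vanishes by (2.2). Moreover,
$$0\le\sqrt{uv}-w\le\sqrt{(u-w)v}+\sqrt{u(v-w)}.$$
The Cauchy–Schwarz inequality and (2.2) now give
$$\Big|\sum_i\langle g\xi_i,\xi_i\rangle\Big|\le2\,|F|^{1/2}\,|F\setminus g^{-1}F|^{1/2}.$$
Along a Følner sequence, the functions $g\mapsto|F|^{-1}\sum_i\langle g\xi_i,\xi_i\rangle$ therefore converge pointwise to $\delta_1$. ∎

**Remark 2.7.** The infinite members of $\mathcal X$ cannot be discarded. Let $H=\bigoplus_{\mathbb N}\mathbb Z/2$, and let $\mathcal X$ be the closed set of subgroups of index at most $2$. Every character of $H$ occurs in $\bigoplus_X\ell^2(H/X)$, so weak containment holds although no member of $\mathcal X$ is finite. This appears to conflict with the criterion by finite subgroups stated in [H2, Corollary B]. We use no result of that preprint.

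### 2.3. Bounded orbits

**Definition 2.8.** We say that $\mathcal C$ has *orbits bounded by $N$* if the monoid $\Gamma$ has a generating set $\Sigma$ such that, whenever $d(\varepsilon)\in\Sigma$, the orbit of $\varepsilon\mathcal C$ under $G_{r(\varepsilon)}$ has at most $N$ elements.

This holds for every self-similar action on a graph or $k$-graph with finitely many edges.

**Lemma 2.9.** Suppose that $\mathcal G$ is minimal, $Y_0\ne\emptyset$, and $\mathcal C$ has orbits bounded by $N$. Then every $X\in\mathcal X_x$ is $N$-arboreal in $H_x$.

*Proof.* First, stabilizers of points $y\in Z(v)$ are $N$-arboreal in $G_v$. Indeed, a subgroup $M$ that moves $y$ moves $\alpha\mathcal C$ for some $\alpha\in y$. Write $\alpha=\varepsilon_1\cdots\varepsilon_m$ with degrees in $\Sigma$. Let $j$ be least such that $M$ moves $\mu\varepsilon_j\mathcal C$, where $\mu=\varepsilon_1\cdots\varepsilon_{j-1}$. Each $g\in M$ satisfies $g\mu=\mu g'$ with $g'\in G_{s(\mu)}$. So the stabilizer of $\mu\varepsilon_j\mathcal C$ in $M$ is proper and has index at most $N$. By Lemma 1.3(1), it contains the stabilizer of $y$ in $M$.

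Now let $X$ be the limit of $(y_n)$, and let $L\le H_x$ be finitely generated and not contained in $X$. By Lemma 1.3(3), there are a factorization $x=\delta x'$ and a finitely generated group $M\le G_{s(\delta)}$ fixing $x'$ such that $\theta(g)=[\delta g,\delta,x']$ maps $M$ onto $L$.

For large $n$ write $y_n=\delta y_n'$. Since $y_n\in Y_0$, an element $g\in M$ eventually fixes $y_n'$ if $\theta(g)\in X$, and eventually moves it otherwise. Hence, for large $n$, the stabilizer of $y_n'$ in $M$ lies in a proper subgroup of index at most $N$. One such subgroup $M'$ occurs for infinitely many $n$. It contains $\theta^{-1}(X)$, and in particular $\ker\theta$. So $\theta(M')$ is the required subgroup of $L$. ∎

**Theorem 2.10.** Let $\mathcal C$ be a $\Gamma$-category with bounded orbits and amenable tight groupoid. Then $C^*(\mathcal C)$ is simple if and only if $\mathbb C\mathcal C$ is simple.

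*Proof.* By Lemma 2.1 we may assume that $\mathcal G$ is minimal and $Y_0\ne\emptyset$. If $C^*(\mathcal C)$ is simple, then $\pi$ is faithful on it, and hence on $\mathbb C\mathcal C$.

Conversely, let $\mathbb C\mathcal C$ be simple. Each $H_x$ is amenable by Lemma 1.6(1). By Lemmas 2.2(1) and 2.9, Proposition 2.6 applies to $(H_x,\mathcal X_x)$. So $C^*(\mathcal C)=C^*_r(\mathcal G)$ is simple by Lemma 2.2(2). ∎

## 3. Zappa–Szép products with free isotropy

Let $G$ be a group and $S_0,S_1,\dots$ nonempty finite $G$-sets. Let $E$ be the graph with vertices $v_0,v_1,\dots$ and the following edges with range $v_n$: one edge $e_n$ with source $v_{n+1}$, and the elements of $S_n$, all with source $v_0$. Let $G$ fix the vertices and the $e_n$, and put
$$\varphi(g,e_n)=g,\qquad\varphi(g,t)=1\quad(t\in S_n).$$
This defines a self-similar action on the path category $E^*$. Put $\mathcal C=E^*\rtimes^\varphi G$, graded by length. The graph is row-finite without sources. So $Y$ is the infinite path space, and every tight filter is an ultrafilter. Put $z=e_0e_1e_2\cdots$.

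**Lemma 3.1.** The groupoid $\mathcal G$ is minimal and $Y_0\ne\emptyset$. We have $H_z=G$, and $H_x$ is trivial off the orbit of $z$. If a subgroup is the stabilizer of a point of $S_n$ for infinitely many $n$, then it belongs to $\mathcal X_z$.

*Proof.* Minimality holds because $E$ is strongly connected. A path $x$ outside the orbit of $z$ has infinitely many edges in $\bigcup_nS_n$. Since $\varphi$ is trivial on those edges, every arrow with source $x$ belongs to the graph groupoid of $E$. Thus $H_x$ is trivial, and $x\in Y_0$ unless $x$ is eventually periodic.

The isotropy arrows at $z$ are the germs of the elements of $G$. These germs are distinct because $\varphi(g,e_0\cdots e_n)=g$. For the last assertion, take $y\in Y_0\cap Z(v_0)$ and use the paths $e_0\cdots e_{n-1}ty$ with $t\in S_n$. On them $g$ acts by replacing $t$ with $gt$. ∎

The next lemma refines the usual proof that free groups are residually finite. Let $\mathbb F_3$ be free on $a_1,a_2,a_3$.

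**Lemma 3.2.** There are finite $\mathbb F_3$-sets $T_w$, for $w\in\mathbb F_3$, such that every point is fixed by some $a_i$, and $K\mathbb F_3$ acts faithfully on $\bigoplus_wKT_w$ for every field $K$.

*Proof.* Let $T_1$ be a point. For $w\neq1$ write $w=a_{i_k}^{m_k}\cdots a_{i_1}^{m_1}$ with $m_j\ne0$ and $i_j\ne i_{j+1}$. Form a chain of $k$ cycles, the $j$-th being a cycle of length $2|m_j|+1$ for $a_{i_j}$. On it mark points $t_{j-1}$ and $t_j=a_{i_j}^{m_j}t_{j-1}$. The $j$-th and $(j+1)$-th cycles share only $t_j$, and all other pairs are disjoint. Each generator fixes every point outside its own cycles. This defines $T_w$.

A point lies on at most two cycles, so some generator fixes it. The unique shortest path from $t_0$ to $t_k$ in the Schreier graph spells $w$. Now let $0\ne a\in K\mathbb F_3$, and let $w$ have maximal length in its support. Then the coefficient of $t_k$ in $a\,t_0\in KT_w$ is $a(w)\neq0$. ∎

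**Theorem 3.3.** Let $G=\mathbb F_3$ and $S_n=\bigsqcup_{|w|\le n}T_w$. Then $K\mathcal C$ is simple for every field $K$, but $C_r^*(\mathcal G)$ is not simple.

*Proof.* The first assertion follows from Lemmas 2.2(1), 3.1 and 3.2.

For the second we adapt an idea of Neshveyev and Schwartz [NS]. Let $e=1_{Z(v_0)}$, and let $u_i$ be the unitary in $eC_r^*(\mathcal G)e$ given by $a_i$. Put
$$c_i=\tfrac14(e+u_i+u_i^2+u_i^3),\qquad b=\sum_{i=1}^3c_i^*c_i.$$
The operator $\pi(c_i^*c_i)$ dominates the projection onto the span of the paths in $Y_0\cap Z(v_0)$ fixed by $a_i$. Every such path is fixed by some $a_i$, so $\pi(b)\ge\pi(e)$. On the other hand, the germs at $z$ of the powers of $a_i$ are distinct. Hence $b(z)=3/4<e(z)$, and $b\not\ge e$ in $C_r^*(\mathcal G)$. Thus $\pi$ is not faithful. ∎

In particular, equality of the tight filters and the ultrafilters cannot replace the Hausdorff hypothesis in [OP1, Theorems 6.7 and 7.9], even for the reduced algebra.

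The same construction shows that amenability is not necessary for simplicity of the full algebra. It combines ideas of Willett [W] and Kumjian [K]; a minimal groupoid with an exotic isotropy norm appears in [B].

**Theorem 3.4.** Let $G=\mathbb F_2$ and $S_n=G/N_n$, where $N_n$ is the intersection of all subgroups of index at most $n+1$. Then $\mathcal G$ is minimal, Hausdorff and not amenable, while $C^*(\mathcal G)=C^*_r(\mathcal G)$ is simple.

*Proof.* The groupoid is not amenable because $H_z=\mathbb F_2$. An arrow in the closure of the units lies in some $H_x$. If it is not a unit, it is conjugate to the germ at $z$ of some $g\ne1$. But $g$ acts without fixed points on $S_n$ for large $n$, so it moves every path near $z$ other than $z$. Hence the unit space is closed and $\mathcal G$ is Hausdorff.

It remains to prove that $\pi$ is faithful on $C^*(\mathcal G)$. Let $A_v$ be the image of $C^*(G)$ in the corner at $v$. By [LS], the representations of $\mathbb F_2$ with finite image separate the points of $C^*(\mathbb F_2)$. The representation of $G$ given by $\pi$ at $v_m$ contains $\ell^2(S_n)$ for all $n\ge m$. So $\pi$ is faithful on every $A_v$.

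The fixed point algebra of the gauge action is the closure of the increasing union of the algebras
$$\overline{\operatorname{span}}\{T_\alpha aT_\beta^*:\alpha,\beta\in E^nv,\ a\in A_v,\ v\in E^0\}\cong\bigoplus_v\mathbb K(\ell^2(E^nv))\otimes A_v,$$
where $T_\alpha$ is the partial isometry of the path $\alpha$. Thus $\pi$ is faithful on the fixed point algebra. Over $Y_0$ the cocycle $\bar d$ is a coboundary, since there is no isotropy. So $\ker\pi$ is gauge invariant, and therefore zero. ∎

## 4. Amenability

### 4.1. The general criterion

As in [RW] and [OP1], we pass to the kernel of the degree cocycle. The new point is that the degrees used to exhaust the kernel depend on the unit.

**Proposition 4.1.** If every $\mathcal H_v$ is amenable, then $\ker\bar d$ is amenable.

*Proof.* Enumerate $\Gamma=\{q_1,q_2,\dots\}$ and put $p_0(x)=1$. Let $p_n(x)$ be the first element of $D(x)$ that dominates $p_{n-1}(x)$ and all of $D(x)\cap\{q_1,\dots,q_n\}$. It exists because $D(x)$ is directed. The functions $p_n$ are Borel, and $(p_n(x))_n$ is increasing and cofinal in $D(x)$. By Lemma 1.3(2), $D$ is constant on the orbits of $\ker\bar d$, and hence so is each $p_n$. Put
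$$\mathcal K_n=\{[\alpha,\beta,x]:d(\alpha)=d(\beta)=p_n(\beta x)\}.$$

This Borel set contains the units and is closed under inverses. Suppose $[\alpha,\beta,x]$ and $[\alpha',\beta',x']$ in $\mathcal K_n$ are composable. By Lemma 1.3(1), $\alpha'=\beta u$ with $u$ invertible, so their product is $[\alpha u,\beta',x']\in\mathcal K_n$. By Lemma 1.3(3), the subgroupoids $\mathcal K_n$ increase to $\ker\bar d$.

Fix $n$. The countably many Borel sets $Y_\delta=\{x\in Z(\delta):p_n(x)=d(\delta)\}$ cover $Y$. By Lemma 1.3(3), every arrow of $\mathcal K_n|_{Y_\delta}$ has the form $[\delta g,\delta,x]$ with $g\in G_{s(\delta)}$. Conjugation by the bisection of $\delta$ thus identifies $\mathcal K_n|_{Y_\delta}$ with a Borel subgroupoid of $\mathcal H_{s(\delta)}$. Now apply parts (1), (3) and (2) of Lemma 1.6, in that order. ∎

Let $C^*_\lambda(\Gamma)$ be the $C^*$-algebra generated by the left regular representation of $\Gamma$. We recall its description from [L]. Let $\Omega$ be the spectrum of the subalgebra of $\ell^\infty(\Gamma)$ generated by the indicator functions of the constructible right ideals. Then $Q$ acts partially on $\Omega$. Each $p\in\Gamma$ acts by an everywhere defined map extending left multiplication on $\Gamma$. Moreover $C^*_\lambda(\Gamma)\cong C_r^*(Q\ltimes\Omega)$, so $C^*_\lambda(\Gamma)$ is nuclear if and only if $Q\ltimes\Omega$ is amenable [AR].

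**Lemma 4.2.** If $C^*_\lambda(\Gamma)$ is nuclear, then $\bar d$ is amenable.

*Proof.* The point evaluations at $p\in D(x)$ converge, along the directed set $D(x)$, to a character $\chi_x\in\Omega$. Its value on a right ideal is $1$ exactly when that ideal meets $D(x)$. So $x\mapsto\chi_x$ is Borel, and $\chi_{\alpha x}=d(\alpha)\chi_x$ by Lemma 1.3(2).

Hence $\gamma\mapsto(\bar d(\gamma),\chi_{s(\gamma)})$ is a Borel homomorphism $\mathcal G\to Q\ltimes\Omega$. The canonical cocycle of $Q\ltimes\Omega$ is amenable by Lemma 1.6(4). Composing the corresponding maps $\Omega\to\operatorname{Prob}(Q)$ with $\chi$ proves the claim. ∎

Combining these results with Lemma 1.6, we obtain the criterion.

**Theorem 4.3.** The tight groupoid of a $\Gamma$-category is amenable if and only if $\bar d$ is amenable and $\mathcal H_v$ is amenable for every vertex $v$. The condition on $\bar d$ holds whenever $Q$ is amenable or, more generally, $C^*_\lambda(\Gamma)$ is nuclear.

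Systems on $G_v\ltimes Z(v)$ push forward to $\mathcal H_v$ without increasing $\Delta$. This gives the following strengthening of [OP1, Theorem 8.16].

**Corollary 4.4.** Let $(\Lambda,G,\varphi)$ be as in Example 1.2, with $C^*_\lambda(\Gamma)$ nuclear. If each $G_v$ acts amenably on $Z(v)$, in particular if $G$ is amenable, then the tight groupoid of $\Lambda\rtimes^\varphi G$ is amenable.

### 4.2. The pseudo free case

**Lemma 4.5.** For every $\Gamma$-category and every vertex $v$, the group $G_v$ preserves a probability measure on $Z(v)$.

*Proof.* Call $\alpha\in v\mathcal C$ *wandering* if $\alpha\mathcal C$ has an infinite $G_v$-orbit. Let $W$ be the closed invariant set of those $x\in Z(v)$ containing no wandering element. We claim that $W\ne\emptyset$.

Take wandering elements $\alpha_1,\dots,\alpha_k$ and any $x\in Z(v)$. By Lemma 1.3(1), only finitely many ideals $\beta\mathcal C$ have $\beta\in x$ and $d(\beta)\in\{d(\alpha_1),\dots,d(\alpha_k)\}$. Neumann's lemma [N] says that finitely many points with infinite orbits can be moved simultaneously off any finite set. So some $g\in G_v$ satisfies $g^{-1}\alpha_i\notin x$, that is, $\alpha_i\notin gx$, for all $i$. The claim follows by compactness.

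The indicator functions of the sets $Z(\alpha)\cap W$ generate $C(W)$ and have finite orbits. Hence $C(W)$ is the closure of an increasing union of finite-dimensional invariant unital subalgebras. Each has an invariant state, and a cluster point of extensions of these states is invariant. ∎

**Theorem 4.6.** Let $\mathcal C$ be pseudo free, and suppose that $\bar d$ is amenable. The following are equivalent:

1. every $G_v$ is amenable;
2. every action $G_v\curvearrowright Z(v)$ is amenable;
3. $\mathcal G$ is amenable;
4. $C^*(\mathcal G)=C_r^*(\mathcal G)$.

*Proof.* The implications (1)⇒(2)⇒(3)⇒(4) follow from Theorem 4.3 and Section 1.3. Assume (4). Let $\mu$ be given by Lemma 4.5, and define a measure on $s^{-1}(Z(v))$ by
$$\tilde\mu(A)=\int|A\cap s^{-1}(x)|\,d\mu(x).$$
The group $G_v$ acts on this set by right multiplication through $\mathcal H_v$. The action is free and preserves $\tilde\mu$. It has a Borel fundamental domain, obtained as in the proof of Lemma 1.6(1).

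Consider the Hilbert space of right invariant functions that are square integrable on a fundamental domain. Left multiplication by compact open bisections preserves $\tilde\mu$ and commutes with the right action. So left convolution defines a representation of $C^*(\mathcal G)$ on this space. The indicator function of $\mathcal H_v$ is a unit vector fixed by the partial isometries $u_g$ associated with $g\in G_v$. Therefore $\|\sum_{g\in S}u_g\|=|S|$ in $C^*(\mathcal G)$ for every finite $S\subseteq G_v$.

By pseudo freeness, in each regular representation of $\mathcal G$ the $u_g$ give a multiple of the regular representation $\lambda$ of $G_v$, plus a zero summand. So (4) yields $\|\sum_{g\in S}\lambda_g\|=|S|$ for every finite $S$. By Kesten's criterion, $G_v$ is amenable. ∎

**Corollary 4.7.** Under the hypotheses of Theorem 4.6, and for any field $K$, the algebra $C^*(\mathcal C)$ is simple if and only if $K\mathcal C$ is simple and every $G_v$ is amenable.

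*Proof.* If $\alpha\mu=\beta\mu$, factorization gives $\beta=\alpha g$ with $g\mu=\mu$, so $\alpha=\beta$. Thus $[\alpha,\beta,x]$ is never a unit when $\alpha\ne\beta$, and all limit subgroups are trivial. By Lemma 2.2, both $K\mathcal C$ and $C_r^*(\mathcal G)$ are simple when $\mathcal G$ is minimal and $Y_0\ne\emptyset$. Now apply Lemma 2.1 and Theorem 4.6. ∎

Theorem 3.4 shows that pseudo freeness is needed in both results.

### 4.3. The hypothesis on the degrees

**Proposition 4.8.** Suppose that any two elements of $\Gamma$ with a common upper bound have a least one. Then every $\Gamma$-graph has an amenable tight groupoid if and only if $C^*_\lambda(\Gamma)$ is nuclear.

*Proof.* Sufficiency follows from Theorem 4.3. For necessity we may assume $\Gamma\ne\{1\}$. Let $\Lambda$ be the submonoid of $\mathbb Z\wr Q$ consisting of the pairs $(a,p)$ with $p\in\Gamma$ and $a$ finitely supported in $\Gamma\setminus p\Gamma$. Put $d(a,p)=p$. Then $(a,p)\le(c,r)$ if and only if $p\le r$ and $c=a$ off $p\Gamma$. So factorizations are unique, and two elements with a common extension have a least one. Thus $\Lambda$ is a $\Gamma$-graph.

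Every filter $x$ of $\Lambda$ is tight. To see this, let $\alpha=(a,p)\in x$, and let $\beta_i=(b_i,q_i)$ be finitely many elements outside $x$. Choose $1\ne t\in\Gamma$ and an integer $k$ different from all the $b_i(p)$. Put $\alpha'=(a+k\delta_p,pt)$. If $q_i\le p$, then $\beta_i$ has no common extension with $\alpha$. Otherwise, extensions of $\beta_i$ and of $\alpha'$ take different values at $p$. So a maximal filter containing $\alpha'$ contains $\alpha$ and no $\beta_i$.

Under our hypothesis the nonempty constructible ideals of $\Gamma$ are principal. Hence $\Omega$ is the space of filters $D$ of $\Gamma$, and the arrows of $Q\ltimes\Omega$ are the pairs $(pq^{-1},qD)$. The map
$$(pq^{-1},qD)\mapsto[(0,p),(0,q),\{0\}\times D]$$
embeds $Q\ltimes\Omega$ as a Borel subgroupoid of the tight groupoid of $\Lambda$. Apply Lemma 1.6(1). ∎

One might hope to replace the condition on $\Gamma$ in Corollary 4.4 by amenability of the tight groupoid of $\Lambda$. This fails, even for a pseudo free action of a locally finite group.

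**Example 4.9.** Let $\Gamma$ be the positive cone of a left invariant total order on $Q=\mathbb F_2$. Let $\Lambda$ consist of the pairs $(p,f)$, where $p\in\Gamma$ and $f:[1,p)\to Q$ is constant on the pieces of a finite partition into half-open intervals $[s,t)$. Put $(p,f)(q,f')=(pq,f'')$, where $f''$ extends $f$ and $f''(pt)=pf'(t)$ for $t\in[1,q)$. This is a $\Gamma$-graph with one vertex $v$, in which elements with a common extension are comparable.

A filter $x$ determines a function $f_x$ on $\bigcup_{p\in D(x)}[1,p)$. Define $n^k_x\in\operatorname{Prob}(Q)$ as follows.

- If $D(x)$ has a maximum $p$, let $n_x^k=\delta_p$.
- If it has none and $f_x$ is eventually equal to $a$, let $n_x^k=\delta_a$.
- Otherwise the maximal intervals on which $f_x$ is constant begin at points $t_1<t_2<\cdots$, and we let $n_x^k=k^{-1}\sum_{i\le k}\delta_{t_i}$.

Replacing $x$ by $\alpha x$ translates these data by $d(\alpha)$, apart from finitely many $t_i$. So $\|d(\alpha)n_x^k-n^k_{\alpha x}\|_1\to0$. By Theorem 4.3, the tight groupoid of $\Lambda$ is amenable.

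Now let $G$ be the group of finitely supported permutations of $Q$. Put $g\cdot(p,f)=(p,g\circ f)$ and $\varphi(g,(p,f))=p^{-1}gp$, where $p$ acts by left translation. This is a pseudo free category system. For $a\in Q$, the constant functions with value $a$ form a maximal filter $x_a$.

Given $p\in\Gamma$, let $\alpha\in x_1$ have degree $p$, and choose $g\in G$ with $g(1)=p^{-1}$. Then $\alpha gx_1=\alpha x_{p^{-1}}=x_1$, so $[\alpha g,v,x_1]$ is an isotropy arrow of degree $p$. The isotropy group at $x_1$ therefore maps onto $\mathbb F_2$, and the tight groupoid of $\Lambda\rtimes^\varphi G$ is not amenable.

## References

[AR] C. Anantharaman-Delaroche, J. Renault, *Amenable groupoids*, Monogr. Enseign. Math. 36, 2000.

[B] P. Boldrini, *A characterization of simplicity of reduced groupoid $C^*$-algebras*, arXiv:2609.21553.

[BGHL] K. A. Brix, J. Gonzales, J. B. Hume, X. Li, *On Hausdorff covers for non-Hausdorff groupoids*, preprint, 2025.

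[BKQS] E. Bédos, S. Kaliszewski, J. Quigg, J. Spielberg, *On finitely aligned left cancellative small categories, Zappa–Szép products and Exel–Pardo algebras*, arXiv:1712.09432.

[CEPSS] L. O. Clark, R. Exel, E. Pardo, A. Sims, C. Starling, *Simplicity of algebras associated to non-Hausdorff groupoids*, Trans. Amer. Math. Soc. 372 (2019).

[CN] J. Christensen, S. Neshveyev, *The ideal structure of Exel–Pardo algebras and their higher rank analogues*, arXiv:2605.23728.

[E] G. Elek, *The rank of finitely generated modules over group algebras*, Proc. Amer. Math. Soc. 131 (2003).

[F] K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. USA 39 (1953).

[GNSV] E. Gardella, V. Nekrashevych, B. Steinberg, A. Vdovina, *Simplicity of $C^*$-algebras of contracting self-similar groups*, preprint, 2025.

[H1] J. B. Hume, *Characterizations of zero singular ideal in étale groupoid $C^*$-algebras via compressible maps*, arXiv:2509.07262.

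[H2] J. B. Hume, *Quasi-regular representations, algebraic covers, and singular ideals*, arXiv:2612.01690.

[K] A. Kumjian, *On certain Cuntz–Pimsner algebras*, Pacific J. Math. 217 (2004).

[KM] B. K. Kwaśniewski, A. Mundey, *Twisted operator algebras of self-similar groupoid actions on arbitrary graphs*, arXiv:2511.07906.

[L] X. Li, *Semigroup $C^*$-algebras*, arXiv:1707.05940.

[LS] A. Lubotzky, Y. Shalom, *Finite representations in the unitary dual and Ramanujan groups*, Contemp. Math. 347 (2004).

[MS] A. Miller, B. Steinberg, *Homology and K-theory for self-similar actions of groups and groupoids*, arXiv:2409.02359.

[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954).

[NS] S. Neshveyev, G. Schwartz, *Non-Hausdorff étale groupoids and $C^*$-algebras of left cancellative monoids*, Münster J. Math. 16 (2023).

[OP1] E. Ortega, E. Pardo, *The tight groupoid of the inverse semigroups of left cancellative small categories*, arXiv:1906.07487.

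[OP2] E. Ortega, E. Pardo, *Zappa–Szép products for partial actions of groupoids on left cancellative small categories*, arXiv:2110.05872.

[P] E. Pardo, *An overview on self-similar graphs, their generalizations, and their associated algebras*, arXiv:2509.18702.

[R] J. Renault, *Topological amenability is a Borel property*, Math. Scand. 117 (2015).

[RW] J. Renault, D. P. Williams, *Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs*, Trans. Amer. Math. Soc. 369 (2017).

[S] J. Spielberg, *Groupoids and $C^*$-algebras for left cancellative small categories*, Indiana Univ. Math. J. 69 (2020).

[SS] B. Steinberg, N. Szakács, *Simplicity of inverse semigroup and étale groupoid algebras*, Adv. Math. 380 (2021).

[W] R. Willett, *A non-amenable groupoid whose maximal and reduced $C^*$-algebras are the same*, Münster J. Math. 8 (2015).
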